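\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{define}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\im}{\mathsf{i}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\title{Multiuser diversity in large multicell wireless networks:\\ Shannon capacity scaling laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the downlink of a large planar network with $U$ users per cell, path loss exponent $\alpha>2$, transmit power $P$, and Rayleigh fading that is fixed during a codeword. Existing multiuser diversity laws describe schedulers that treat interference as noise. We instead optimize over all codes, with perfect channel knowledge everywhere and orthogonal multiple access inside each cell.

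When users have equal average SNR, the capacity per cell is $\min\{\log(P\log U),\frac{\alpha}{2}\log\log U\}$ up to an additive constant independent of $U$ and $P$. When users are spread over a disk it is $\frac{\alpha}{2}\log U$ up to such a constant. Both laws are attained by the distributed full-power scheduler of Gesbert and Kountouris. With equal average SNR and one user per cell in each codeword, we also find the constant term, and the gap between this scheduler and capacity tends to zero as $U$ grows, uniformly in $P$. In that case interference is asymptotically harmless exactly when $P=o((\log U)^{\alpha/2-1})$. At higher powers no code recovers the loss.
\end{abstract}

\section{Introduction}

Cells that reuse the same spectrum limit one another's rates. Among the remedies, channel-aware scheduling is one of the cheapest, since a cell with many users usually contains one who hears its own access point (AP) well and the others poorly. Gesbert and Kountouris \cite{gk} analyzed the scheme in which every AP transmits at full power to its user with the best signal to interference plus noise ratio (SINR). For a fixed network and a fixed power, they showed that its rate grows with the number of users $U$ as if there were no interference. The growth is $\log\log U$ for users of equal average SNR, and $\frac{\alpha}{2}\log U$ for users spread over the cell. Later work described the residual interference \cite{dkg}, the extension to random beamforming \cite{huang}, and how fast $U$ must grow with the power when receivers select beams and users opportunistically \cite{lee}.

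These results leave open what the network could do with better codes. The interference-free rate is an upper bound for every code, but it is useless in the interference-limited regime, which is the one that motivates the problem. Coding can matter a great deal there. Interference alignment gives each cell of a finite network half of the interference-free pre-log \cite{cj}, even on constant channels \cite{real}, and it can give more when a cell serves several users \cite{suh}. Multiuser diversity might make alignment easier still, because the scheduler can search for users whose channels suit a given lattice or subspace.

The known converses do not settle this. Those for treating interference as noise \cite{av,geng} require weak cross links, a condition that fails as the power grows. Lozano, Heath and Andrews \cite{lha} proved that the rates of large networks saturate with power, but their argument rests on channel uncertainty. With perfect channel knowledge, distant interference is a sum of codewords with known coefficients, and one cannot simply declare it to be noise.

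In this paper we determine the value of multiuser diversity when the codes are optimized as well. For large networks with equal average SNR and one user per cell in each codeword, the capacity per cell is
\begin{equation}\label{eq:y}
\log\frac{y}{r^{\alpha}}+o(1),\qquad\text{where}\quad
\frac{y}{P}+c_\alpha y^{2/\alpha}=\log U,\qquad c_\alpha=\frac{\pi^2}{\sin(2\pi/\alpha)} .
\end{equation}
Here $r$ is the distance from a user to its AP, in units of the AP spacing, and the error is uniform in $P\ge1$. The scheduler of \cite{gk} achieves (\ref{eq:y}). If each cell may instead divide the signal space among all its users in any way, the same scheduler stays within a constant of capacity, in both user location scenarios of \cite{gk}.

The converse must hold for all choices of users at once. Its main step shows that about $\log U$ neighboring cells is the most that a population of $U$ users can escape: the interference from all other cells can be replaced by Gaussian noise at a small cost in rate. Three earlier ideas enter the proof. We condition on weak Gaussian observations of the codewords, as in stochastic localization \cite{eldan,am}. We bound the Fisher information of a smoothed sum by a Stein-type identity, as in \cite{nps,cfp}, although the Stein kernel or Poincar\'e assumptions made there are unavailable for codebooks. Finally, we control phases by the averaging argument that underlies dimension expanders \cite{lz}.

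\section{Network and signal models}

The $N$ APs occupy a $\sqrt N\times\sqrt N$ square of $\mathbb Z^2$, where $N$ is a power of $4$. Fix $\alpha>2$ and $0<r\le1/2$. Each cell has $U\ge3$ users, placed independently and uniformly. They lie on the circle of radius $r$ around their AP in the {\em symmetric network}, and in the disk of radius $r$ in the {\em non-symmetric network}.

The gain from AP $j$ to user $u$, at distance $d_{uj}$, is $g_{uj}=d_{uj}^{-\alpha/2}h_{uj}$. The $h_{uj}$ are i.i.d.\ unit-variance circular complex Gaussians, independent of the positions. Put $G_{uj}=|g_{uj}|^2$, and write $G_u=G_{ui}$ for the direct gain of a user $u$ of cell $i$. The gains are constant during a codeword and known to all nodes. Over $n$ channel uses,
\begin{equation}
Y_u=\sum_j g_{uj}X_j+Z_u\in\mathbb C^n .
\end{equation}

Codewords need not be circularly symmetric, and asymmetry can be used for alignment \cite{cjw}. We therefore identify $\mathbb C^n$ with $\mathbb R^{2n}$, and take covariances, traces, ranks and transposes over the reals unless stated otherwise. We normalize so that $Z_u\sim\Nor(0,I)$ and $\E|X_j|^2\le2nP$, with $P\ge1$.

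A matrix is {\em complex-linear} if it commutes with multiplication by $\im=\sqrt{-1}$. The complex-linear part of $M$ is $M^\sharp=(M+\im M\im^{-1})/2$. If $B$ is complex-linear, then $\tr(BM)=\tr(BM^\sharp)$, and the law $\Nor(0,B)$ is invariant under phase rotations.

Logarithms are natural. The letter $c$ denotes positive constants that depend only on $\alpha$ and $r$ and may change from line to line. We call the network {\em large} if $N\ge(UP)^{c_0}$, for a sufficiently large constant $c_0=c_0(\alpha)$.

\section{The multicell coding and scheduling problem}

Each user has an independent message $m_u$, known only to its own AP. Encoders and decoders are arbitrary and may depend on every gain in the network. The following definition describes multiple access inside a cell.

\begin{define}
A code has \emph{\textbf{load}} $S$, where $1\le S\le U$, if each user decodes from $F_uY_u$ for some surjective complex-linear map $F_u:\mathbb C^n\to\mathbb C^{n_u}$, and $\sum_u n_u\le Sn$ in every cell. The maps $F_u$ are part of the code.
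\end{define}

Load $1$ covers the orthogonal multiple access assumed in \cite{gk}, whether by time, frequency or spreading code. It allows different partitions in different cells, coding across slots, lattice codes and subspace alignment. Load $S$ also covers the superposition of $S$ users on each slot, and load $U$ is no restriction at all.

\begin{define}
The \emph{\textbf{capacity per cell}} $\mathcal C_S$ is $1/N$ times the expectation, over positions and fading, of the supremum of the sum rates achievable with vanishing error by codes of load $S$. We define $\mathcal C_0$ in the same way for codes that serve one user per cell, with $F_u=I$. The served users may be chosen centrally from all the gains.
\end{define}

The distributed scheduler of \cite{gk}, with Gaussian codebooks, achieves
\begin{equation}
\mathcal R=\frac1N\sum_i\E\log\Big(1+\max_{u\text{ in cell }i}\frac{PG_u}{1+P\sum_{j\ne i}G_{uj}}\Big).
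\end{equation}
Clearly $\mathcal R\le\mathcal C_0\le\mathcal C_1\le\mathcal C_S$. The optimum of joint power control and scheduling, which is the quantity called network capacity in \cite{gk}, lies between $\mathcal R$ and $\mathcal C_0$.

\section{Network capacity: Bounds}

\subsection{Lower bound from distributed scheduling}

Let $y$ solve (\ref{eq:y}), and put
\[
f(U,P)=\min\Big\{\log(P\log U),\ \frac\alpha2\log\log U\Big\}.
\]
One of the two terms in (\ref{eq:y}) lies between $\frac12\log U$ and $\log U$, so $|\log y-f(U,P)|\le c$. In particular $y\to\infty$ with $U$, uniformly in $P\ge1$. Comparison with an integral gives, as $x\to\infty$,
\begin{equation}\label{eq:riemann}
\sum_{v\in\mathbb Z^2\setminus\{0\}}\log\big(1+x(|v|\pm\tfrac12)^{-\alpha}\big)
\sim\int_{\mathbb R^2}\log(1+x|v|^{-\alpha})\,dv=c_\alpha x^{2/\alpha}.
\end{equation}

\begin{lemma}\label{lem:lower}
In the symmetric network, $\mathcal R\ge\log(y/r^\alpha)-o(1)$ as $U\to\infty$, uniformly in $N$ and $P$, and always $\mathcal R\ge f(U,P)-c$. In the non-symmetric network, $\mathcal R\ge\frac\alpha2\log U-c$.
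\end{lemma}

{\bf Proof:} In the symmetric network, given the positions, the SINR of user $u$ exceeds $x/r^\alpha$ with probability
$e^{-x/P}\prod_{j\ne i}(1+xd_{uj}^{-\alpha})^{-1}$.
Fix $\varepsilon\in(0,1)$ and take $x=(1-\varepsilon)y$. By (\ref{eq:y}) and (\ref{eq:riemann}), this probability is at least $U^{-1+\varepsilon'}$ for large $U$, where $\varepsilon'>0$ depends only on $\varepsilon$ and $\alpha$. Some user in the cell therefore exceeds the threshold, except with probability $\exp(-U^{\varepsilon'})$. Since $\log y=O(\log\log U)$, the first claim follows. The second follows from the first for large $U$, and from $\mathcal R\ge0$ for bounded $U$.

In the non-symmetric network, consider the user nearest to its AP. Its squared distance has mean $r^2/(U+1)$, and its total cross gain has mean at most $\sum_{v\ne0}(|v|/2)^{-\alpha}\le c$. By Jensen's inequality, the mean logarithm of its SINR is at least $\frac\alpha2\log U-c$.\done

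\subsection{Side information and added noise}

Fix the gains and a code. Our upper bound alternates two operations on the channel. The first reveals to all users some side information $T=(T_j)$, where $T_j$ consists of observations of $X_j$ in independent Gaussian noise. Different cells remain independent given $T$. We write
\[
M_j=\operatorname{Cov}\big(X_j-\E[X_j\mid T_j]\big),
\]
which is a deterministic matrix. The second operation adds independent noise $D_u\sim\Nor(0,\Theta_u)$ at user $u$. We follow their effect on
\[
\I(T,\Theta)=\sum_u I\big(m_u;F_u(Y_u+D_u)\mid m_{<u},T\big),
\]
where $m_{<u}$ lists the messages of the earlier users of the same cell, in a fixed order. By Fano's inequality, a reliable sequence of codes has sum rate at most $\I(\emptyset,0)/n+o(1)$.

For a noise vector $W$ with a nondegenerate independent Gaussian component, let $J(F,W)$ be the Fisher information matrix of the parameter $x$ in the observation $(F(x+W),T)$. We use the following standard facts \cite{rioul}. The matrix $J(F,W)$ has rank at most that of $F$. It is at most $J(I,W)$, and it decreases when independent noise is added to $W$. For $W\sim\Nor(0,B)$ it equals $F^{\top}(FBF^{\top})^{-1}F$. De Bruijn's identity and this monotonicity give, for independent $D\sim\Nor(0,\Delta)$,
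\begin{equation}\label{eq:debruijn}
I\big(D;F(W+D)\mid T\big)\le\tfrac12\tr\big(\Delta J(F,W)\big).
\end{equation}

\begin{lemma}\label{lem:book}
(a) Revealing a further observation $V_j=X_j+\Nor(0,B)$ lowers $\I$ by at most $\frac12\tr(B^{-1}M_j)$.

(b) Let $W$ be the sum of some of the interference and noise terms at user $u$, including a nondegenerate Gaussian one. Increasing $\Theta_u$ by $\Delta\succeq0$ lowers $\I$ by at most $\frac12\tr(\Delta J(F_u,W))$.

(c) Suppose that $I+\Theta_u\succeq G_uB/\Xi$ for every user of cell $i$, where $B\succ0$ is complex-linear and $\Xi>0$. Then cell $i$ contributes at most $n\log\big(1+\Xi\tr(B^{-1}M_i)/(2n)\big)$ to $\I$.
\end{lemma}

{\bf Proof:} (a) The term of user $u$ drops by at most $I(m_u;V_j\mid m_{<u},T)$. This is zero outside cell $j$. Inside cell $j$, the chain rule bounds the sum of these quantities by
$I(X_j;V_j\mid T_j)\le\frac12\log\det(I+B^{-1}M_j)\le\frac12\tr(B^{-1}M_j)$.

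(b) Let $D$ be the new noise and $Y'$ the new filtered output. The old term equals $I(m_u;Y'\mid D,m_{<u},T)$. By the chain rule it exceeds the new term by at most $I(D;Y'\mid m_u,m_{<u},T)$. Given $T$, the vector $W$ is independent of these messages and of the rest of the received signal. The excess is thus at most $I(D;F_u(W+D)\mid T)$, and (\ref{eq:debruijn}) applies.

(c) Given $T$, every output in the cell is a degraded version of $\tilde Y=X_i+\Nor(0,B/\Xi)$. The chain rule bounds the contribution by $I(X_i;\tilde Y\mid T_i)\le\frac12\log\det(I+\Xi B^{-1}M_i)$. Concavity of the logarithm finishes the proof.\done

\subsection{The smoothing effect of many interferers}

By Lemma \ref{lem:book}(b), noise can be added cheaply where the interference has small Fisher information. The next lemma shows that many weak interferers have this property, whatever their codebooks.

\begin{lemma}\label{lem:fisher}
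Let $(X_j,T_j)$ be finitely many independent pairs, with $X_j\in\mathbb R^d$ square integrable, and let $Z\sim\Nor(0,I)$ be independent of them. Let $a_j>0$ satisfy $\sum_ja_j^4\le1$. Put
\[
W=\sum_ja_jX_j+Z,\qquad M_j^+=\operatorname{Cov}\big(X_j-\E[X_j\mid X_j+Z,T_j]\big),\qquad A=\sum_ja_j^2M_j^+ .
\]
Then $A^{1/2}J(I,W)A^{1/2}\preceq9I$.
\end{lemma}

{\bf Proof:} The score of $W$ given $T$ is $-\E[Z\mid W,T]$, so $J(I,W)$ is the covariance of $\E[Z\mid W,T]$.

Let $Z_j=a_jZ+(1-a_j^2)^{1/2}Z_j'$, with fresh independent standard Gaussians $Z_j'$. Fix $\xi\in\mathbb R^d$ and put
\[
e_j=\big\langle\xi,\ X_j-\E[X_j\mid X_j+Z_j,T_j]\big\rangle,\qquad s_j=\E e_j^2=\xi^{\top}M_j^+\xi .
\]
We can write $W=a_j(X_j+Z_j)+(Z-a_jZ_j)+\sum_{l\ne j}a_lX_l$. The last two terms, together with $(T_l)_{l\ne j}$, are independent of $(X_j,T_j,Z_j)$. Hence
\begin{equation}\label{eq:zero}
\E[e_j\mid W,T]=0 .
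\end{equation}

For fixed $(X_j,T_j)$, expand $e_j$ in Hermite polynomials of $Z_j$:
\[
e_j=p_j+\langle q_j,Z_j\rangle+\rho_j .
\]
Here $p_j$ and $q_j$ depend only on $(X_j,T_j)$, and $\rho_j$ collects the degrees two and higher. By orthogonality, $\E p_j^2+\E|q_j|^2+\E\rho_j^2=s_j$, and $\E p_j=0$. Since $e_j$ is orthogonal to functions of $(X_j+Z_j,T_j)$,
\[
\E q_j=\E[e_jZ_j]=-\E[e_jX_j]=-M_j^+\xi .
\]

Averaging over $Z_j'$ turns a Hermite polynomial of degree $m$ in $Z_j$ into $a_j^m$ times the same polynomial in $Z$. It therefore turns $e_j$ into $p_j+a_j\langle q_j,Z\rangle+\rho_j'$, with $\|\rho_j'\|_2\le a_j^2\sqrt{s_j}$. Multiplying (\ref{eq:zero}) by $a_j$ and summing gives
\[
\big\langle A\xi,\E[Z\mid W,T]\big\rangle
=\E\Big[\sum_ja_jp_j+\Big\langle\sum_ja_j^2(q_j-\E q_j),Z\Big\rangle+\sum_ja_j\rho_j'\ \Big|\ W,T\Big].
\]
By independence, the first two terms on the right have second moments at most $\sum_ja_j^2s_j$ and $\sum_ja_j^4s_j$. The third has second moment at most
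$(\sum_ja_j^3\sqrt{s_j})^2\le(\sum_ja_j^4)(\sum_ja_j^2s_j)$.
Each of these bounds is at most $\xi^{\top}A\xi$. Thus $AJ(I,W)A\preceq9A$, which is the claim.\done

Lemma \ref{lem:fisher} involves the covariances as one user sees them, rotated by the phases of its gains. For a single user these rotated covariances can all miss a common subspace. The next lemma limits how often this happens. Its bound does not depend on the number of users.

\begin{lemma}\label{lem:phase}
Let $0\preceq M_j\preceq I$, $j=1,\dots,\ell$, be real symmetric operators on $\mathbb C^n$, and put $Q=\frac1\ell\sum_jM_j^\sharp$. Let the unit complex numbers $z_{uj}$ satisfy $|\frac1\ell\sum_jz_{uj}^2\bar z_{u'j}^2|\le\mu$ whenever $u\ne u'$. If $0\preceq J_u\preceq I$ and $\sum_uJ_u\preceq LI$, then
\[
\sum_u\tr(QJ_u)\le\frac4\ell\sum_{u,j}\tr\big(z_{uj}M_jz_{uj}^{-1}J_u\big)+4n(1+\mu L).
\]
\end{lemma}

{\bf Proof:} Write each $J_u$ as a sum of real outer products $xx^{\top}$ of vectors $x\in\mathbb C^n$. Use these vectors as the columns of a complex matrix $V_u$, and concatenate the $V_u$ into $V$. We have $|V_u^*w|^2=\langle w,J_uw\rangle+\langle\im w,J_u\im w\rangle$. Hence $\|V_u\|^2\le2$ and $\|V\|^2\le2L$. Let $\Pi$ be the complex orthogonal projection onto the range of $V^*$. It has complex rank at most $n$, and $V\Pi=V$.

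Regard $M_j^{1/2}$ as a map into $\mathbb R^{2n}\subset\mathbb C^{2n}$. It is the real part of the complex-linear map $C_jx=M_j^{1/2}x-\im M_j^{1/2}(\im x)$, and $|C_jx|^2=2\langle x,M_j^\sharp x\rangle\le2|x|^2$. Let $\Phi_j$ be the diagonal matrix with entry $\bar z_{uj}$ on the columns of user $u$, and let $R_j=\operatorname{Re}(C_jV\Phi_j)$. In Frobenius norm,
\[
\|R_j\|_F^2=\sum_u\tr(z_{uj}M_jz_{uj}^{-1}J_u),\qquad\frac1\ell\sum_j\|C_jV\|_F^2=2\sum_u\tr(QJ_u).
\]
Multiply $2R_j=C_jV\Phi_j+\bar C_j\bar V\bar\Phi_j$ on the right by $\bar\Phi_j\Pi$. This gives $C_jV=2R_j\bar\Phi_j\Pi-\bar C_j\bar V\bar\Phi_j^2\Pi$, so
\begin{equation}\label{eq:cv}
\|C_jV\|_F^2\le8\|R_j\|_F^2+4\|\bar V\bar\Phi_j^2\Pi\|_F^2 .
\end{equation}
Put $H=V^*V$. The average of $\|\bar V\bar\Phi_j^2\Pi\|_F^2$ over $j$ is the complex trace of $\bar H\cdot\frac1\ell\sum_j\bar\Phi_j^2\Pi\Phi_j^2$. Split both factors into blocks by user. The averaging leaves the diagonal blocks of $\Pi$ unchanged, and they contribute at most $n\max_u\|V_u\|^2\le2n$. It multiplies every other block by a number of modulus at most $\mu$, so those blocks contribute at most $\mu\|H\|_F\|\Pi\|_F\le2\mu Ln$. Averaging (\ref{eq:cv}) over $j$ proves the lemma.\done

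\subsection{Upper bound from distant cells}

A {\em block of level $\ell$}, for $\ell$ a power of $4$, is one of the squares of $\ell$ cells in the dyadic partition of the network. Given a parameter $k\ge1$, put
\begin{equation}\label{eq:params}
\lambda_\ell=\ell/k,\qquad\eta_\ell=\lambda_\ell^{-1/(\alpha+6)},\qquad K_\ell=\eta_\ell^{-1/2},\qquad\nu_\ell=2^\alpha\eta_\ell^2\,\ell^{1-\alpha/2}.
\end{equation}
The total path gain beyond the nearest $\ell$ cells is of order $\ell^{1-\alpha/2}$, and $\nu_\ell$ is a small fraction of it. The {\em rank} of a user is $s$ if it has the $s$-th largest direct gain in its cell. We call it {\em active at level $\ell$} if $s\le e^k\lambda_\ell$.

\begin{proposition}\label{prop}
There is a constant $\lambda_*\ge1$ such that the following holds in both networks. Let $\ell_0\ge\lambda_*k$ be a power of $4$, with parameters $\eta_0,K_0,\nu_0$, and let $N\ge\max\{\ell_0,kU\}$. For every code of load $S$, one can choose $T$ and $\Theta$ so that
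\begin{equation}\label{eq:loss}
\I(\emptyset,0)\le\I(T,\Theta)+nN\mathcal L,\qquad\E\mathcal L\le cS\sqrt{\eta_0}+cUPN^{1-\alpha/2},
\end{equation}
where $\mathcal L$ depends on the channel but not on the code. Moreover, each block of level $\ell_0$ has a complex-linear matrix $B\succ0$ such that:
\begin{itemize}
\item[(i)] $B\succeq\frac{K_0}{\ell_0}\sum_jM_j^\sharp$, with the sum over the block, and $\tr B\le cK_0nP$;
\item[(ii)] $\Theta_u=\nu_0B$ for the users of the block that are active at level $\ell_0$;
\item[(iii)] $\Theta_u\succeq\nu_\ell B/(cK_0)$ for the users of the block that are active at a level $\ell\in[\ell_0,N]$.
\end{itemize}
\end{proposition}

{\bf Proof:} See Appendix I.\done

The matrix $B$ has the shape of the signals in the block. Part (ii) thus says that users suffer Gaussian noise proportional to the transmitted signals, however large $P$ is. The loss in (\ref{eq:loss}) depends on $\ell_0$ only through $\ell_0/k$. Taking $k=\log U$ makes every user active and lets the argument reach blocks of about $\log U$ cells.

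\section{Network capacity: Scaling laws}

\subsection{Symmetric network}

\begin{theorem}\label{thm:sym}
In a large symmetric network, for all $U\ge3$, $P\ge1$ and $1\le S\le U$,
\[
f(U,P)-c\ \le\ \mathcal R\ \le\ \mathcal C_S\ \le\ f(U,P)+c(1+\log S).
\]
\end{theorem}

{\bf Proof:} The lower bound is Lemma \ref{lem:lower}. In each cell, $\E\max_uG_u\le r^{-\alpha}(1+\log U)$. Lemma \ref{lem:book}(c), with $B=I$, $\Xi=\max_uG_u$ and no side information or added noise, gives $\mathcal C_S\le\log(P\log U)+c$.

For the other bound, apply Proposition \ref{prop} with $k=\log U$. Take $\ell_0$ to be the least power of $4$ with $\ell_0\ge k\lambda_*S^{2(\alpha+6)}$. Then $S\sqrt{\eta_0}\le1$, and $\E\mathcal L\le c$ because the network is large. All users are active at level $\ell_0$. By (ii) and Lemma \ref{lem:book}(c), cell $i$ contributes at most
\begin{equation}\label{eq:cell}
n\log(1+\Xi_i)+n\tau_i,\qquad\tau_i=\frac{\tr(B^{-1}M_i)}{2n},
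\end{equation}
with $\Xi_i=\max_uG_u/\nu_0$. By (i), the $\tau_i$ average to at most $1/K_0\le1$. Since $1/\nu_0\le k^{\alpha/2-1}(\ell_0/k)^{\alpha/2}$, Jensen's inequality gives
$\E\log(1+\Xi_i)\le\frac\alpha2\log k+c(1+\log S)$.\done

With one user per cell in each codeword, the constant gap can be removed.

\begin{theorem}\label{thm:exact}
Let $y$ solve (\ref{eq:y}). As $U\to\infty$, uniformly over $P\ge1$ and over large symmetric networks,
\[
\mathcal C_0=\log\frac{y}{r^\alpha}+o(1)\qquad\text{and}\qquad\mathcal C_0-\mathcal R\to0 .
\]
\end{theorem}

{\bf Proof:} Lemma \ref{lem:lower} gives the lower bound. The upper bound is proved in Appendix II.\done

Thus centralized scheduling, power control, interference decoding and alignment, taken together, gain a vanishing number of bits per cell over the distributed scheduler.

The theorem also locates the limit of the conclusion of \cite{gk}. Without interference, the rate would be $\log(Pr^{-\alpha}\log U)+o(1)$. By (\ref{eq:y}), the loss due to interference tends to zero if and only if $P=o((\log U)^{\alpha/2-1})$. When $P/(\log U)^{\alpha/2-1}\to\infty$, we have instead
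\[
\mathcal C_0=\frac\alpha2\log\log U+\frac\alpha2\log\frac{\sin(2\pi/\alpha)}{\pi^2r^2}+o(1).
\]
The coefficient of $\log\log U$ is then $\alpha/2$, in place of the coefficient $1$ found at fixed power.

\subsection{Non-symmetric network}

\begin{theorem}\label{thm:nonsym}
In a large non-symmetric network, for all $U\ge3$, $P\ge1$ and $1\le S\le U$,
\[
\frac\alpha2\log U-c\ \le\ \mathcal R\ \le\ \mathcal C_S\ \le\ \frac\alpha2\log U+c(1+\log S).
\]
\end{theorem}

{\bf Proof:} The lower bound is Lemma \ref{lem:lower}. Apply Proposition \ref{prop} with $k=1$ and with $\ell_0$ the least power of $4$ that is at least $\lambda_*S^{2(\alpha+6)}$. Again $\E\mathcal L\le c$.

Let $G_{(s)}$ be the direct gain of the user of rank $s$ in cell $i$. This user is active at some level $\ell\in[\ell_0,4\ell_0s]$, and $1/\nu_\ell\le\ell^{\alpha/2}$. By (iii), the bound (\ref{eq:cell}) holds with
\[
\Xi_i=cK_0\ell_0^{\alpha/2}\max_s s^{\alpha/2}G_{(s)} .
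\]
For one user, $\Pr(G_u>x)\le r^{-2}x^{-2/\alpha}\,\E|h_{ui}|^{4/\alpha}\le r^{-2}x^{-2/\alpha}$. Hence
\[
\Pr\big(s^{\alpha/2}G_{(s)}>tU^{\alpha/2}\big)\le\binom Us\Big(\frac{s\,t^{-2/\alpha}}{r^2U}\Big)^s\le\big(er^{-2}t^{-2/\alpha}\big)^s .
\]
Summing over $s$ and integrating the tail gives $\E\log(1+\Xi_i)\le\frac\alpha2\log U+c(1+\log S)$.\done

\subsection{Discussion on the assumptions}

Two assumptions cannot be dropped. The network must grow with the power, because for fixed $N$ alignment gives rates that are unbounded in $P$ \cite{real}. The fading must also be limited within a codeword. If a codeword may span arbitrarily many independent fading states, ergodic alignment \cite{ergodic} gives each cell half of the interference-free pre-log for every $N$.

The dependence on the load is a limitation of our proof, which pays for each dimension that each user observes. Theorem \ref{thm:sym} gives a constant gap for bounded $S$, and the exact first-order law for $S=(\log U)^{o(1)}$. For unrestricted multiple access, $S=U$, Theorem \ref{thm:nonsym} still gives the order $\Theta(\log U)$, but Theorem \ref{thm:sym} leaves a gap of order $\log U$. We do not know whether unrestricted codes can improve the symmetric law. The vanishing gap is proved only for $\mathcal C_0$ in the symmetric network.

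\section{Conclusions}

We have determined how the Shannon capacity of a large downlink with orthogonal multiple access depends on the number of users and on the power. In both location scenarios, a scheduler that exchanges no information between cells is within a constant of the best code designed with full channel knowledge. In the symmetric network with one user per cell in each codeword, its gap to capacity vanishes as the population grows. Multiuser diversity does not remove the cost of interference at high power, and in this case the remaining cost is one that no code avoids.

\appendices

\section{Proof of Proposition \ref{prop}}

We descend through the levels $\ell=N,N/4,\dots,\ell_0$. On reaching level $\ell$, each block of that level has a complex-linear matrix $B_\ell\succ0$ with
\begin{equation}\label{eq:inv}
B_\ell\succeq K_\ell Q,\qquad\Theta_u=\nu_\ell B_\ell\quad\text{for the users of the block active at level }\ell .
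\end{equation}
Here $Q$ is the average of the current $M_j^\sharp$ over the block. The {\em cost} of an operation is the amount by which it can lower $\I$.

{\em Start.} At level $N$ all users are active. Take no side information and $B_N=K_N(Q+PI)$, so that $\tr B_N\le4K_NnP$. By Lemma \ref{lem:book}(b) with $W=Z_u$, adding the noise costs at most $2\nu_NK_NnP\le cnPN^{1-\alpha/2}$ per user. This is the second term in (\ref{eq:loss}).

{\em One step.} Fix a block of level $\ell>\ell_0$, and drop the subscript $\ell$. Let $u$ range over its active users. Put
\[
\Omega_u=F_u^{\top}(F_uBF_u^{\top})^{-1}F_u,\qquad B'=\Big(B^{-1}+\frac1{S\ell}\sum_u\Omega_u\Big)^{-1}.
\]
These matrices are complex-linear. They satisfy $\Omega_u\preceq B^{-1}$ and $\tr(B\Omega_u)=2n_u$, and $\sum_un_u\le S\ell n$. For each AP in the block, let $V_j=X_j+\Nor(0,B')$, and let $M_j^+$ be the error covariance of $X_j$ given $(T_j,V_j)$. Then $M_j^+\preceq B'\preceq B$. Let $Q^+$ be the block average of $(M_j^+)^\sharp$.

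The step has two operations. First add noise of covariance $\Delta=4\nu_{\ell/4}K_{\ell/4}Q^+$ at every active user. Then reveal the $V_j$. For each of the four sub-blocks, define
\begin{equation}\label{eq:rec}
\nu_{\ell/4}B_{\ell/4}=\nu B+\Delta .
\end{equation}
The average of $(M_j^+)^\sharp$ over a sub-block is at most $4Q^+$, so (\ref{eq:inv}) holds at level $\ell/4$.

{\em Cost of the side information.} By Lemma \ref{lem:book}(a) and (\ref{eq:inv}), it is at most
\begin{equation}\label{eq:cost1}
\frac\ell2\tr(B'^{-1}Q)\le\frac{\ell}{2K}\tr(B'^{-1}B)\le\frac{2n\ell}{K}=2n\ell\sqrt\eta .
\end{equation}

{\em Typical blocks.} Let $z_{uj}=h_{uj}/|h_{uj}|$. Call the block {\em typical} if the following two conditions hold, with $j$ ranging over the block:
\begin{itemize}
\item each active user has at most $3\eta\ell$ cross links with $|h_{uj}|^2\notin[\eta,1/\eta]$;
\item $|\frac1\ell\sum_jz_{uj}^2\bar z_{u'j}^2|\le\eta$ for all distinct active users $u,u'$.
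\end{itemize}
The phases and the cross fading magnitudes are independent of the ranks. A fading power falls outside $[\eta,1/\eta]$ with probability at most $2\eta$. There are at most $\ell e^k\lambda\le e^{2k}\lambda^2$ active users, and $\eta^2\ell\ge k\lambda^{3/4}$. By Hoeffding's inequality and a union bound, the block fails to be typical with probability at most
\[
5e^{4k}\lambda^4\exp(-k\lambda^{3/4}/4).
\]
For $\lambda\ge\lambda_*$, with $\lambda_*$ a large enough constant, this is at most $1/\lambda\le\eta$ for every $k\ge1$.

{\em Cost of the noise.} For an active user $u$ of cell $i$, let $\mathcal G_u$ be the set of APs $j$ in the block with $|i-j|\ge\sqrt{\eta\ell}$ and $\eta\le|h_{uj}|^2\le1/\eta$. With the side information and noise in force before this step, put
\[
W_u=\sum_{j\in\mathcal G_u}g_{uj}X_j+D_u,\qquad J_u=\nu J(F_u,W_u)=J(F_u,W_u/\sqrt\nu).
\]
Since $\nu_{\ell/4}K_{\ell/4}\le c\nu K$, Lemma \ref{lem:book}(b) bounds the cost by
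\begin{equation}\label{eq:cost2}
cK\sum_u\tr(Q^+J_u).
\end{equation}

Make a complex-linear change of coordinates so that $B'=I$. It commutes with the gains and preserves the traces in (\ref{eq:cost2}). Since $D_u\sim\Nor(0,\nu B)$, we have $J_u\preceq\Omega_u$. Therefore
\[
M_j^+\preceq I\preceq B,\qquad J_u\preceq I,\qquad\sum_uJ_u\preceq S\ell I,\qquad\operatorname{rank}J_u\le2n_u .
\]
In particular, $\sum_u\tr(Q^+J_u)\le2S\ell n$ in every block.

Now suppose that the block is typical. For $j\in\mathcal G_u$ we have $\frac12\sqrt{\eta\ell}\le d_{uj}\le2\sqrt\ell$. By (\ref{eq:params}), the numbers $a_j^2=G_{uj}/\nu$ satisfy
\[
\frac{4^{-\alpha}}{\eta\ell}\le a_j^2\le\frac{\eta^{-3-\alpha/2}}{\ell}=\frac{\sqrt\lambda}{\ell}\le\frac1{\sqrt\ell}.
\]
Hence $\sum_ja_j^4\le1$. Moreover $W_u/\sqrt\nu=\sum_{j\in\mathcal G_u}a_jz_{uj}X_j+\Nor(0,B)$, with $B\succeq I$. Apply Lemma \ref{lem:fisher} to the vectors $z_{uj}X_j$. Together with the monotonicity of Fisher information, it gives $A^{1/2}J_uA^{1/2}\preceq9I$ for
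\[
A=\sum_{j\in\mathcal G_u}a_j^2\,z_{uj}M_j^+z_{uj}^{-1}.
\]
The rank bound then yields $\tr(AJ_u)\le18n_u$.

Since $\eta\ell\ge1$, at most $9\eta\ell$ APs lie within distance $\sqrt{\eta\ell}$ of $i$. So at most $12\eta\ell$ APs of the block are outside $\mathcal G_u$, and each of them has $\tr(z_{uj}M_j^+z_{uj}^{-1}J_u)\le2n_u$. Using the lower bound on $a_j^2$ for the others, we obtain
\[
\frac1\ell\sum_j\tr\big(z_{uj}M_j^+z_{uj}^{-1}J_u\big)\le c\eta n_u,
\]
where the sum is over the whole block. Lemma \ref{lem:phase}, with $\mu=\eta$ and $L=S\ell$, now gives
\[
\sum_u\tr(Q^+J_u)\le c\eta S\ell n+4n(1+\eta S\ell)\le c\eta S\ell n .
\]

{\em Total cost.} By (\ref{eq:cost1}) and (\ref{eq:cost2}), the step costs at most
\[
cSn\ell\big(\sqrt\eta+K\,\mathbf 1\{\text{the block is not typical}\}\big).
\]
After division by $n$, this bound does not depend on the code, and its mean is at most $cS\ell\sqrt\eta$. There are $N/\ell$ blocks at level $\ell$, and $\sqrt{\eta_\ell}$ decreases geometrically from one level to the next larger one. Summing proves (\ref{eq:loss}).

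{\em Properties of $B=B_{\ell_0}$.} Part (ii) and the first half of (i) are (\ref{eq:inv}). Iterating (\ref{eq:rec}) along the nested blocks gives, for $\ell_0\le\ell\le N$,
\begin{equation}\label{eq:unroll}
\nu_0B_{\ell_0}=\nu_\ell B_\ell+\sum_{\ell_0\le\ell'<\ell}4\nu_{\ell'}K_{\ell'}Q_{\ell'},
\end{equation}
where $Q_{\ell'}$ is the matrix $Q^+$ of the step from level $4\ell'$. The coefficients decrease geometrically, so $\sum_{\ell'\ge\ell_0}\nu_{\ell'}K_{\ell'}\le c\nu_0K_0$. Taking $\ell=N$ and using $\tr Q_{\ell'}\le2nP$ proves the rest of (i).

Error covariances decrease as side information accumulates. Every $Q_{\ell'}$ in (\ref{eq:unroll}) is therefore at most $B_\ell$, which gives $B_{\ell_0}\preceq cK_0B_\ell$. A user active at level $\ell$ ends with $\Theta_u\succeq\nu_\ell B_\ell$, because noise is never removed. This proves (iii).\done

\section{Proof of the upper bound in Theorem \ref{thm:exact}}

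Put $k=\log U$, and fix $\delta>0$ with $4\alpha\delta<1$ and $\alpha\delta<\alpha/2-1$. All error terms below are taken as $U\to\infty$. They are uniform in $P$, in the large network, and in the code and its length. We first use the entropy power inequality to reduce an arbitrary code to a power allocation, in the spirit of the noisy-interference converses such as \cite{av}. We then show that no power allocation helps.

{\em Step 1: Preparation.} Apply Proposition \ref{prop} with $S=1$ and with $\ell=\ell_0$ the least power of $4$ that is at least $k^{1+\delta}$. Write $\nu=\nu_0$ and $K=K_0$. All users are active, and $\E\mathcal L=o(1)$. Then reveal $X_j+\Nor(0,B)$ for every $j$, where $B$ is the matrix of its block. By Lemma \ref{lem:book}(a) and (i), this costs at most $n/K=o(n)$ per cell. From now on $M_j\preceq B$, and we work in one block.

Let
\[
\mathcal D=\{v\in\mathbb Z^2:\ k^{1/2-\delta}\le|v|\le k^{1/2+\delta/4}\},\qquad\Gamma=c_1k^{1-\alpha/2+\alpha\delta}=o(1),
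\]
with a constant $c_1$ chosen next. Call cell $i$ {\em regular} if $i+\mathcal D$ lies in the block and all its users satisfy $\sum_{j\in i+\mathcal D}G_{uj}\le\Gamma$.

The first requirement fails for a fraction $O(k^{-\delta/4})$ of the cells. For the second, put $\gamma=(k^{1/2-\delta}/2)^{-\alpha}$. Over $j\in i+\mathcal D$ we have $d_{uj}^{-\alpha}\le\gamma$ and $\sum_jd_{uj}^{-\alpha}\le ck\gamma$. Hence $\E\exp(\sum_jG_{uj}/(2\gamma))\le e^{ck}$. For $c_1$ large enough, a user violates the requirement with probability at most $e^{-2k}=U^{-2}$. The expected fraction of irregular cells is therefore $O(k^{-\delta/4})$.

By Lemma \ref{lem:book}(c), any cell contributes at most $n\log(1+\max_uG_u/\nu)$ to $\I$. This bound has mean $O(n\log k)$, and in the symmetric network it is independent of regularity. Irregular cells thus contribute $o(n\ell)$ per block in expectation.

{\em Step 2: Reduction to powers.} Put $\sigma=k^{-2\alpha\delta}$ and $\Lambda=\sigma(B+I)$. By (\ref{eq:params}), for large $k$,
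\[
\Gamma\sigma\le\nu=o(1),\qquad\sigma K=o(1),\qquad\sigma^{-2}=o(k).
\]
Let $\tilde X_j=X_j+\Nor(0,\Lambda)$, with fresh noises, and define $p_j$ by $h(\tilde X_j\mid T_j)=n\log(2\pi e\,p_j)$. Put $b=(\det\Lambda)^{1/(2n)}$. The Gaussian entropy bound, $M_j\preceq B\preceq\Lambda/\sigma$, and (i) give
\begin{equation}\label{eq:p}
b\le p_j\le 2b/\sigma,\qquad p_j\le\frac{\tr(M_j+\Lambda)}{2n}\le(1+o(1))P .
\end{equation}

Let $u$ be the user served in a regular cell $i$. Sums over $j$ now run over $i+\mathcal D$. The Gaussian noise at $u$ has covariance
$I+\nu B\succeq(1-\nu)I+\sum_jG_{uj}\Lambda$.
Given $T$, its interference and noise therefore have the law of
\[
W=\sum_jg_{uj}\tilde X_j+\sqrt{1-\nu}\,Z_u
\]
plus an independent vector. The cell contributes at most $h(g_{ui}X_i+W\mid T)-h(W\mid T)$ to $\I$.

Apply the entropy power inequality for each value of $T$, and then Jensen's inequality to the convex log-sum-exp function. This gives
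\begin{equation}\label{eq:epi}
h(W\mid T)\ge n\log\Big(2\pi e\Big(1-\nu+\sum_jG_{uj}p_j\Big)\Big).
\end{equation}
For the other entropy, put $t=G_u+\sigma^{-2}$ and take an independent $D\sim\Nor(0,t\Lambda)$. Data processing gives $I(W;g_{ui}X_i+W+D\mid T)\le I(W;W+D\mid T)$. Hence
\[
h(g_{ui}X_i+W\mid T)\le h(g_{ui}X_i+W+D\mid T)\le h(g_{ui}X_i+D\mid T)+I(W;W+D\mid T).
\]
The error covariance of $W$ given $T$ is at most $\Gamma(B+\Lambda)+I\preceq3\Lambda/\sigma$. So the last term is at most $n\log(1+3/(\sigma t))\le3\sigma n$. Next, $h(aX_i+\Nor(0,\Lambda)\mid T)$ is a nondecreasing function of $|a|$, and $G_u\le t$. After rescaling by $\sqrt t$, this shows that $h(g_{ui}X_i+D\mid T)\le n\log(2\pi e\,tp_i)$.

Combining these bounds with (\ref{eq:p}) and (\ref{eq:epi}), the contribution of the cell, divided by $n$, is at most
\begin{equation}\label{eq:sinr}
\log\frac{G_u+\sigma^{-2}}{1/P+\sum_jG_{uj}\,p_j/p_i}+o(1).
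\end{equation}

{\em Step 3: A bound for all powers at once.} Round $\log(p_j/b)$ down to a multiple $q_j$ of $1/k$. By (\ref{eq:p}), $0\le q_j\le\log(2/\sigma)$. So the vector $q$ of the block lies in a fixed set $\mathcal Q$ with $\log|\mathcal Q|=O(\ell\log k)$. Put $\gamma_v=(|v|+\frac12)^{-\alpha}$. For each cell with $i+\mathcal D$ in the block, define
\[
\Psi_i(q)=\max_{u\text{ in cell }i}\ \frac{|h_{ui}|^2+\sigma^{-2}}{1/P+\sum_j\gamma_{i-j}|h_{uj}|^2e^{q_j-q_i}} .
\]
Then (\ref{eq:sinr}) is at most $\log(\Psi_i(q)/r^\alpha)+o(1)$. For fixed $q$, the $\Psi_i(q)$ are independent across cells. A union bound over the users gives, for every real $s$,
\[
\Pr\big(\Psi_i(q)>ye^s\big)\le\exp\Big(k+\sigma^{-2}-\frac{ye^s}P-\sum_j\log\big(1+y\gamma_{i-j}e^{s+q_j-q_i}\big)\Big).
\]
The subtracted terms are convex in $(s,q)$. By their tangent plane at the origin, their sum is at least
\[
\varphi+\kappa s+\sum_jw_{i-j}(q_j-q_i),
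\]
where
\[
\varphi=\frac yP+\sum_{v\in\mathcal D}\log(1+y\gamma_v),\qquad w_v=\frac{y\gamma_v}{1+y\gamma_v},\qquad\kappa=\frac yP+\sum_{v\in\mathcal D}w_v .
\]

We need the sizes of $\varphi$ and $\kappa$. Recall that $y\le ck^{\alpha/2}$. In the sum (\ref{eq:riemann}) with $x=y$, the points with $|v|<k^{1/2-\delta}$ contribute $O(k^{1-2\delta}\log k)$. Those with $|v|>k^{1/2+\delta/4}$ contribute $O(k^{1-\delta(\alpha-2)/4})$. Hence $\varphi=k+o(k)$ by (\ref{eq:y}). Also $w_v\ge1/2$ when $|v|+\frac12\le y^{1/\alpha}$. Thus $\kappa\ge y/P+y^{2/\alpha}-o(k)\ge k/c$.

Put $\varepsilon=(k+\sigma^{-2}-\varphi)/\kappa=o(1)$, and define
\[
\beta_i(q)=\frac1\kappa\sum_jw_{i-j}(q_i-q_j),\qquad
\zeta_i(q)=\max\Big\{0,\ \log\frac{\Psi_i(q)}y-\beta_i(q)-\varepsilon\Big\}.
\]
The tail bound becomes $\Pr(\zeta_i(q)>s)\le e^{-\kappa s}$ for $s\ge0$. Therefore $\E e^{\kappa\zeta_i(q)/2}\le2$. By independence across cells and Jensen's inequality,
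\[
\E\max_{q\in\mathcal Q}\sum_i\zeta_i(q)\le\frac2\kappa\log\big(2^\ell|\mathcal Q|\big)=o(\ell).
\]

It remains to sum $\beta_i(q)$ over the regular cells. Since $\mathcal D=-\mathcal D$ and $w_v=w_{-v}$, the terms for a pair of regular cells cancel. Each irregular cell $j$ contributes at most $\log(2/\sigma)\sum_vw_v/\kappa=O(\log k)$, for every $q$. By Step 1, the total has mean $o(\ell)$.

The regular cells of a block thus contribute at most $n\ell\log(y/r^\alpha)$, plus $n$ times an error that does not depend on the code and has mean $o(\ell)$. Adding the irregular cells and the costs from Step 1, and applying Fano's inequality, gives $\mathcal C_0\le\log(y/r^\alpha)+o(1)$.\done

\end{document}
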